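\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[The modulus of continuity of amv-harmonic functions]{The modulus of continuity of asymptotically mean value harmonic functions in doubling metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study strongly amv-harmonic functions on metric measure spaces whose measure is doubling with exponent $Q$. Such functions were known to be H\"older continuous with every exponent below one. We prove that they are locally Lipschitz if $Q\le1$ and have modulus of continuity $t(\log\frac1t)^{\log_2Q}$ if $Q>1$. We also construct examples showing that Lipschitz continuity fails in general, and that the power $\log_2Q$ is optimal for every $Q\ge3$.
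\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Harmonic functions in $\R^n$ can be recognized from their averages over balls, and such averages make sense in any metric measure space $X=(X,d,\mu)$. The deviation of $u$ from its averages is recorded by the \emph{$r$-laplacian}
\[
\Delta_ru(x)=\frac{u_{B_r(x)}-u(x)}{r^2}.
\]
Functions with $\Delta_ru=0$ for all admissible radii are called \emph{mv-harmonic} and were studied in \cite{agg}; see \cite{al} for a nonlinear variant. The exact identity is very restrictive. This has led to asymptotic versions of it, developed in \cite{aks,aks2} and \cite{mt,mt2}; see also the recent work \cite{dias}. Following \cite{aks}, we call $u\in L^1_{loc}(\Omega)$ \emph{strongly amv-harmonic} in a domain $\Omega\subset X$ if $\|\Delta_ru\|_{L^\infty(K)}\to0$ as $r\to0$ for each compact $K\subset\Omega$.

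Adamowicz, Kijowski and Soultanis proved that, in a complete doubling space, mv-harmonic functions are locally Lipschitz \cite[Theorem 1.3]{aks} and strongly amv-harmonic functions are locally $\alpha$-H\"older for all $\alpha<1$ \cite[Theorem 1.1]{aks}. We know of no later improvement of the second result. It leaves open whether strongly amv-harmonic functions are Lipschitz. We show that they need not be, and we identify the logarithmic factor that is lost.

\subsection{Regularity of amv-harmonic functions}
We say that $\mu$ is \emph{doubling with exponent $Q$} if there is $C_0\ge1$ such that
\begin{equation}\label{V}
\mu(B_R(x))\le C_0(R/r)^Q\mu(B_r(x)),\qquad x\in X,\ 0<r\le R.
\end{equation}
A measure with doubling constant $C_\mu$ satisfies \eqref{V} with $Q=\log_2C_\mu$, and often with a smaller $Q$.

\begin{theorem}\label{thm:upper}
Let $\Omega$ be a domain in a complete metric measure space satisfying \eqref{V}. Let $u$ be strongly amv-harmonic in $\Omega$. More generally, let $u\in L^1_{loc}(\Omega)$ satisfy $\limsup_{r\to0}\|\Delta_ru\|_{L^\infty(K)}<\infty$ for all compact $K\subset\Omega$. If $Q\le1$, then $u$ has a locally Lipschitz representative. If $Q>1$, then $u$ has a representative such that, for every compact $K\subset\Omega$,
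\[
|u(x)-u(y)|\le C_K\,d(x,y)\Big[\log\Big(e+\frac1{d(x,y)}\Big)\Big]^{\log_2Q},\qquad x,y\in K,\ x\neq y.
\]
\end{theorem}

The proof builds on two ideas of \cite[Sections 3.1 and 4]{aks}: averaging over the radius, and comparing the scales $t$ and $\sqrt t$. We choose the weight on the radii so that each comparison costs a factor asymptotic to $Q$. There are about $\log_2\log\frac1t$ comparisons, which explains the exponent.

\subsection{Optimality of the exponent}
Our second result shows that this loss really occurs.

\begin{theorem}\label{thm:sharp}
Let $Q\ge3$ and $0<\gamma<\log_2Q$. There exist a compact metric measure space satisfying \eqref{V}, a domain $\Omega$ in it, a point $o\in\Omega$ and a continuous strongly amv-harmonic function $u$ on $\Omega$ such that
\[
|u(p)-u(o)|=d(o,p)\Big[\log\frac1{d(o,p)}\Big]^{\gamma},\qquad p\in\Omega\setminus\{o\}.
\]
The same holds if $\frac73<Q<3$ and $0<\gamma<\log_2\frac{3(Q-1)}2$. In particular, Lipschitz continuity fails for every $Q>\frac73$.
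\end{theorem}

The construction starts from an explicit double cone on which the signed distance to the vertex has the exact mean value property (Lemma \ref{lem:exact}). We deform this cone so as to lower its dimension away from the vertex and to make room for the logarithm. We then restore the mean value property by a linear correction.

Some questions remain open. We do not know the optimal exponent for $1<Q<3$, nor whether the value $\gamma=\log_2Q$ is itself attained. Our examples are not length spaces, and we do not know whether Lipschitz continuity holds in doubling length spaces.

\section{Preliminaries}

\subsection{Notation and conventions}
All measures are Radon, and balls $B_r(x)$ are open and have finite positive measure. We write $u_B=\fint_Bu\ud\mu$ and $t_+=\max\{t,0\}$. The relation $A\asymp B$ means that $cB\le A\le CB$. Derivatives of locally Lipschitz functions are taken almost everywhere. The \emph{log-derivatives} of a function of positive variables $x,y,r$ are obtained by applying $x\partial_x$, $y\partial_y$ and $r\partial_r$. For $f=f(x,r)$ we put
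\[
[f]=|f|+x|\partial_xf|+r|\partial_rf|.
\]

\subsection{Cones and strict triangle inequalities}\label{sec:cones}
If $\Theta$ is a metric with values in $[0,\pi]$ on a set $Y$, then
\begin{equation}\label{cone}
\big((x,p),(y,p')\big)\mapsto\sqrt{(x-y)^2+4xy\sin^2(\Theta(p,p')/2)}
\end{equation}
is a metric on $(0,\infty)\times Y$. This is the Euclidean cone, see \cite[Section 3.6.2]{bbi}.

Call a pseudometric $\Theta_0$ \emph{$c$-strict}, where $0<c<1$, if
\[
\Theta_0(p,p'')\le\Theta_0(p',p'')+(1-c)\Theta_0(p,p')\quad\text{whenever }\Theta_0(p,p')\le\Theta_0(p',p'').
\]
The maximum of two $c$-strict pseudometrics is $c$-strict, because $\max\{A,B\}+(1-c)\min\{A,B\}$ is monotone in $A$ and $B$.

\begin{lemma}\label{lem:perturb}
Let $\Theta_0$ be a $c$-strict metric. Let $\Gamma$ be symmetric, vanish on the diagonal, and satisfy $|\Gamma(p,p'')-\Gamma(p',p'')|\le\frac c2\Theta_0(p,p')$. Then $\Theta=\Theta_0+\Gamma$ is a metric comparable to $\Theta_0$.
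\end{lemma}
\begin{proof}
Taking $p''=p'$ gives $|\Gamma|\le\frac c2\Theta_0$. Given three points we may assume, exchanging $p$ and $p''$ if necessary, that $\Theta_0(p,p')\le\Theta_0(p',p'')$. Then $\Theta(p,p'')-\Theta(p',p'')\le(1-\frac c2)\Theta_0(p,p')\le\Theta(p,p')$.
\end{proof}

\section{Weighted averaging and the modulus of continuity}

In this section we prove Theorem \ref{thm:upper}. The argument applies to errors of any order $\kappa>1$.

\begin{prop}\label{prop:upper}
Assume \eqref{V} with $Q\ge1$, and let $\kappa>1$ and $r_0>0$. Let $u\in L^1(B_{3r_0}(x_*))$, and suppose that for each $r\le r_0$
\begin{equation}\label{amv}
|u_{B_r(x)}-u(x)|\le Mr^\kappa\quad\text{for a.e. }x\in B_{2r_0}(x_*).
\end{equation}
Then $u$ has a representative on $B_{r_0}(x_*)$ satisfying
\[
|u(x)-u(y)|\le C\Big(M+\fint_{B_{3r_0}(x_*)}|u|\ud\mu\Big)\,d(x,y)\Big[\log\Big(e+\frac1{d(x,y)}\Big)\Big]^{\log_\kappa Q},
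\]
where $C=C(C_0,Q,\kappa,r_0)$.
\end{prop}

\begin{proof}
Call $x\in B_{2r_0}(x_*)$ \emph{good} if the inequality in \eqref{amv} holds at $x$ for a.e. $r\le r_0$. By Fubini's theorem almost every point is good. Using a radius in $(r_0/2,r_0)$, we see that $|u|\le C(M+\fint_{B_{3r_0}(x_*)}|u|)$ at good points. Fix a good $x\in B_{r_0}(x_*)$ and put
\[
N(\ell)=\max\Big\{M,\ \sup\Big\{\frac{|u(y)-u(x)|}{d(x,y)}:\ y\text{ good},\ e^{-\ell}\le d(x,y)<r_0\Big\}\Big\}.
\]

Let $y$ be good, with $d(x,y)=e^{-\ell}$ and $\ell\ge\ell_0$. Here $\ell_0=\ell_0(C_0,Q,\kappa,r_0)$ is large. Set
\[
R=\exp(-\ell/\kappa-\ell^{2/3}),\qquad\rho=R\exp(-\ell^{2/3}),\qquad s=Q+\ell^{-1/3}.
\]
Each of $d(x,y)/\rho$, $R^\kappa/d(x,y)$ and $(\rho/R)^{s-Q}$ is $O(\ell^{-1/3})$. Let $\Phi(t)=\max\{t,\rho\}^{-s}$ and
\[
\varphi_x(z)=\big(\Phi(d(x,z))-R^{-s}\big)_+=\int_\rho^R\one_{B_r(x)}(z)\,sr^{-s-1}\ud r,
\]
and define $\varphi_y$ in the same way. Since $x$ is good, $|\int\varphi_x(u-u(x))\ud\mu|\le MR^\kappa\int\varphi_x\ud\mu$, and likewise for $y$. Therefore
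\begin{equation}\label{diff}
|u(y)-u(x)|\int\varphi_y\ud\mu\le\int|\varphi_y-\varphi_x|\,|u-u(x)|\ud\mu+MR^\kappa\int(\varphi_x+\varphi_y)\ud\mu .
\end{equation}

Put $W=\int_{B_{2R}(x)}\Phi(d(x,z))\ud\mu(z)$. Then $W\ge\rho^{-s}\mu(B_\rho(x))$, so \eqref{V} gives $R^{-s}\mu(B_{2R}(x))\le C(\rho/R)^{s-Q}W$. Also $\Phi(d(y,z))=(1+O(\ell^{-1/3}))\Phi(d(x,z))$. Hence both $\int\varphi_x\ud\mu$ and $\int\varphi_y\ud\mu$ equal $(1+O(\ell^{-1/3}))W$.

The difference $\varphi_y-\varphi_x$ vanishes unless $\rho/2\le d(x,z)<2R$. On that annulus the mean value theorem gives
\[
|\varphi_y(z)-\varphi_x(z)|\le(Q+C\ell^{-1/3})\,d(x,y)\frac{\Phi(d(x,z))}{d(x,z)},
\]
while $|u(z)-u(x)|\le N(\log(2/\rho))\,d(x,z)$ for a.e. $z$ in it. Inserting these bounds in \eqref{diff}, we obtain
\[
\frac{|u(y)-u(x)|}{d(x,y)}\le(Q+C\ell^{-1/3})\,N(\ell/\kappa+3\ell^{2/3}).
\]

Define $\ell_{k+1}$ by $\ell_{k+1}/\kappa+3\ell_{k+1}^{2/3}=\ell_k$. For large $\ell_0$ this sequence grows geometrically, and $\ell_{k+1}=\kappa\ell_k(1+O(\ell_k^{-1/3}))$. Thus $\sum_k\ell_k^{-1/3}<\infty$ and $\ell_k\asymp\kappa^k$. As $N$ is nondecreasing and $Q\ge1$, we have $N(\ell_{k+1})\le(Q+C\ell_k^{-1/3})N(\ell_k)$. It follows that
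\[
N(\ell_k)\le CQ^kN(\ell_0)\le C\ell_k^{\log_\kappa Q}N(\ell_0).
\]
The bound on $|u|$ controls $N(\ell_0)$, as well as the pairs with $d(x,y)\ge r_0$. This proves the estimate for good points, and it extends by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If $Q<1$, then \eqref{V} also holds with $Q=1$. Closed balls are compact, so Proposition \ref{prop:upper} applies with $\kappa=2$ near every point of $\Omega$. A finite covering of $K$ completes the proof.
\end{proof}

\section{A cone with the mean value property and its deformation}\label{sec:model}

The rest of the paper is devoted to the following statement, from which Theorem \ref{thm:sharp} is derived in Section \ref{sec:end}.

\begin{theorem}\label{thm:example}
Let $q>2$, $\kappa>1$, $0<\gamma<\log_\kappa q$ and $Q>\max\{q,\frac{2q}3+1\}$. There exist a compact metric measure space $X$ satisfying \eqref{V}, a point $o\in X$, a number $x_0>0$ and a continuous function $u$ with the following properties, where $|p|=d(o,p)$.
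\begin{enumerate}
\item $u(o)=0$ and $|u(p)|=|p|\log^\gamma(1/|p|)$ for $p\ne o$. The balls centred at $o$ are connected and are not reduced to $\{o\}$.
\item For all small $r$, we have $u_{B_r(p)}=u(p)$ if $2r^\kappa\le|p|\le x_0-r$.
\item For all small $r$, we have $|u_{B_r(p)}-u(p)|\le Cr^\kappa\log^\gamma(1/r)$ if $|p|\le2r^\kappa$.
\end{enumerate}
\end{theorem}

\subsection{The space and the function}
Put $\nu=q-1$. Fix $m$ with $1<m<\min\{2,2\nu-1\}$ and $(2q+1+2m)/3\le Q$, and let
\[
n=2\nu-m>1,\qquad\beta=1+n/3.
\]
We first choose a small $\ep>0$, and then choose $x_0>0$ small depending on $\ep$. We write
\[
\eta=\ep^{1/n},\qquad\delta=\eta^{\nu/q}\ge\ep .
\]
The constants $c$, $C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $q,m,\kappa,\gamma$ unless we indicate otherwise. The symbol $o(1)$ refers to $x_0\to0$ with $\ep$ fixed. For $0<x\le4x_0$ let
\[
L(x)=\log^\gamma(1/x),\quad U(x)=xL(x),\quad w(x)=\frac{x^\nu}{\sqrt{U'(x)}},\quad V(x)=\int_0^xw(y)\ud y.
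\]
All log-derivatives of positive order of $\log L$ and $\log U'$ are $o(1)$. Moreover $U'=(1+o(1))L$ and $V(x)=(1+o(1))xw(x)/q$.

Let $\mathbb T=\R/2\mathbb Z$ carry its Haar probability measure, so that the distance from a given point is uniformly distributed on $[0,1]$. The space $X$ consists of two copies $Y^\pm$ of $Y=(0,x_0]\times\mathbb T$ and a vertex $o$. We write $|p|$ for the first coordinate of $p$, and $|o|=0$. On each copy, $\mu$ is the product of $w(x)\ud x$ and the Haar measure. We set $\mu(\{o\})=0$, $u(o)=0$ and $u(p)=\pm U(|p|)$ on $Y^\pm$.

We put $d(p,p')=|p|+|p'|$ unless $p$ and $p'$ lie in the same copy. For two points of the same copy we write $x=|p|$ and $y=|p'|$, we let $\xi\in[0,1]$ be the distance between their components in $\mathbb T$, and we put
\[
\tau=|\log(x/y)|,\qquad\sigma=|x-y|/\sqrt{xy}=2\sinh(\tau/2).
\]
Their distance will be $d(p,p')=D(x,y,t(x,y,\xi))$, where $t\in[0,1]$ is a function to be chosen and
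\begin{gather*}
D(x,y,t)=|x-y|+(1-\lambda(x,y))\,e(x,y,t),\qquad e(x,y,t)=\sqrt{(x-y)^2+4xyt^2}-|x-y|,\\
\lambda(x,y)=\lambda(y,x)=\frac1\nu\min\Big\{\kappa^\gamma-1,\Big(\frac{L(x)}{L(y)}-1-\ep\Big)_+\Big\}\qquad(x\le y).
\end{gather*}
The hypothesis $\kappa^\gamma<q$ says exactly that $\lambda\le\lambda_1:=(\kappa^\gamma-1)/\nu<1$. The function $\lambda$ is nondecreasing as $x$ and $y$ move apart, and its log-derivatives are $o(1)$. It vanishes unless $\min\{x,y\}\le\max\{x,y\}^{1+c_\ep}$, for some $c_\ep>0$. Note also that $|x-y|\le d\le x+y$.

For $r>|x-y|$, let $T=T(x,y,r)>0$ be the solution of $D(x,y,T)=r$, and put $T=0$ for $r\le|x-y|$. Define
\[
k_r(x,y)=|\{\xi\in[0,1]:t(x,y,\xi)<T(x,y,r)\}|,\qquad F(x,y)=(U(y)-U(x))w(x)w(y).
\]
If $p\in Y^+$, $|p|=x$ and $x+r\le x_0$, then $B_r(p)$ contains all $p'$ with $|p'|<r-x$, and it contains no other point of $Y^-$. Since $u$ is odd, $w(x)\int_{B_r(p)}(u-u(p))\ud\mu$ equals
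\begin{equation}\label{E}
E(x,r):=\int_{(r-x)_+}^{r+x}k_r(x,y)F(x,y)\ud y-2U(x)w(x)V((r-x)_+).
\end{equation}
Our aim is to make $E$ vanish. The point of this formulation is that $E$ is an affine function of $k_r$.

\subsection{An exact solution}
Let $a(v)=\frac12\sqrt{1-v^2}$, so that $(a^{2q})'=-\frac q2va^{2\nu}$.

\begin{lemma}\label{lem:exact}
Replace $U,w,\lambda$ by $x,x^\nu,0$, and let $t=\xi^{1/(2\nu)}$. Then $E\equiv0$.
\end{lemma}
\begin{proof}
By scaling we may take $r=1$. With $v=y-x$ we have $T^2=a(v)^2/(xy)$, so $k_1F=va(v)^{2\nu}$ for $v_0:=\max\{1-2x,-1\}<v<1$. The integral in \eqref{E} is therefore $\frac2qa(v_0)^{2q}=\frac2qx^q(1-x)_+^q$. This equals the term that is subtracted.
\end{proof}

Away from its vertex this cone has dimension $2q-1>q$, so it cannot give the sharp exponent. We deform it next.

\subsection{The deformed profile}
Let $h(t)=t^{2\nu}+\ep t^m$ and let $\phi=h^{-1}$. Then $\phi$ is concave and $1-\phi(1)\asymp\ep$. To compensate for the added term we shall shorten the balls in the radial direction. For $\rho>0$ define $\omega=\omega(\rho)\in(0,1)$ by
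\begin{equation}\label{omega}
\int_0^\omega v^2\big(a^{2\nu}+\ep\rho^{-n}a^m\big)\ud v=\int_0^1v^2a^{2\nu}\ud v .
\end{equation}

\begin{lemma}\label{lem:profile}
The function $\omega$ is increasing, and the following hold.
\begin{itemize}
\item[(a)] We have $\omega\asymp\min\{1,(\rho/\eta)^{n/3}\}$, $a(\omega)^{2q}\asymp\min\{1,(\eta/\rho)^n\}$ and $h(\rho)\asymp\rho^{2\nu}\omega^{-3}$. The log-derivatives of each positive order of $\log\omega$ and $\log(1-\omega)$ are bounded.
\item[(b)] The formula $\psi_*(\rho\omega(\rho))=\rho\,a(\omega(\rho))$ defines a function on $(0,\infty)$ with $0\le\sigma\psi_*'(\sigma)/\psi_*(\sigma)\le1-c$.
\end{itemize}
\end{lemma}
\begin{proof}
Equation \eqref{omega} reads $(\rho/\eta)^n=I(\omega)/J(\omega)$, where $I=\int_0^\omega v^2a^m\ud v$ and $J=\int_\omega^1v^2a^{2\nu}\ud v$. Near $0$, the function $I/\omega^3$ is smooth and positive. Near $1$, the same is true of $J/(1-\omega)^q$ and $(I(1)-I)/(1-\omega)^{1+m/2}$. Hence, as a function of $\log\frac\omega{1-\omega}$, the quantity $\log(I/J)$ has first derivative $\asymp1$ and bounded higher derivatives. This gives (a).

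Changes of variables give
\[
\frac{I}{\omega^3a(\omega)^m}=\int_0^1z^2\Big(\frac{1-z^2\omega^2}{1-\omega^2}\Big)^{m/2}\ud z,\qquad
\frac{J}{\omega a(\omega)^{2q}}=2\int_0^1z^\nu\sqrt{z+\frac{1-z}{\omega^2}}\ud z.
\]
The first expression increases with $\omega$ and the second decreases. So $(\rho a(\omega)/\eta)^n$ is $\omega^2a(\omega)^{-2}$ times an increasing function, and $\psi_*$ is increasing. Finally,
\[
\frac{\mathrm d}{\mathrm d\omega}\log(\rho\omega)-\frac{\mathrm d}{\mathrm d\omega}\log(\rho a(\omega))=\frac1{\omega(1-\omega^2)}\asymp\frac{\mathrm d}{\mathrm d\omega}\log(\rho\omega),
\]
which gives the upper bound in (b).
\end{proof}

Fix a small constant $\sigma_0>0$ such that $\psi(\tau):=\psi_*(\min\{\sigma,\sigma_0\})$ still satisfies $0\le\tau\psi'/\psi\le1-c$, with a smaller $c$. We put $\psi(0)=0$. By (a), the maximum of $\psi$ is
\[
\bar\psi=\psi_*(\sigma_0)\asymp\ep^{1/(2q)},\qquad\text{and hence}\qquad\delta/\bar\psi\asymp\eta^{m/(2q)}.
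\]
For $0<T\le1$ and $\tau_T=T\omega(T)$ we have $\psi(\tau_T)\asymp Ta(\omega(T))\ge cT\bar\psi$. Also $\psi(\tau)\ge\min\{1,\tau/\tau_T\}\psi(\tau_T)$. Therefore
\begin{equation}\label{slack}
\min\{T,\tau/\omega(T)\}\le C\psi(\tau)/\bar\psi,\qquad 0<T\le1,\ \tau\ge0.
\end{equation}

Our first approximation to $t$ is
\[
t_0=\max\{\phi(\xi),\psi(\tau)\},\qquad\text{for which}\qquad k_r=\min\{1,h(T)\}\,\one_{\{T>\psi(\tau)\}}.
\]
Let $E_0(x,r)$ denote the corresponding function \eqref{E}, for $x\le x_0$ and $r\le2x_0$.

\subsection{The error in the mean value property}

\begin{lemma}\label{lem:error}
The function $E_0$ is locally Lipschitz in the two ranges below, and
\begin{align}
[E_0]&\le C\delta\,r^{2q}(x/r)^{-1-1/q}&&\text{if }x\ge r/8,\label{err1}\\
[E_0]&\le C\ep\,xw(x)U(r)w(r)&&\text{if }r^\kappa\le x\le r/4.\label{err2}
\end{align}
\end{lemma}

\begin{proof}
In Steps 1 and 2 we replace $U,w,\lambda$ by $x,x^\nu,0$. Then $E_0$ becomes $r^{2q}E^\circ(x/r)$, where, with $y=x+v$ and $v_0=\max\{1-2x,-1\}$,
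\begin{gather*}
E^\circ(x)=\int_{v_0}^1vG\,\one_{\{a^2>xy\psi^2\}}\ud v-\tfrac2qx^q(1-x)_+^q,\qquad
G=\min\{(xy)^\nu,\ a^{2\nu}+\ep(xy)^{n/2}a^m\}.
\end{gather*}
Derivatives in $x$ are taken with $v$ fixed. Let $x_1$ be a large constant.

\smallskip\noindent\emph{Step 1: the range $1/8\le x\le x_1$.}
By Lemma \ref{lem:exact}, $E^\circ$ is the integral of $v(G-a^{2\nu})$ minus the integral of $vG$ over the set $\{a^2\le xy\psi^2\}$.

We have $0\le G-a^{2\nu}\le C\ep$, and this difference vanishes at $v=v_0$. The minimum defining $G$ is attained by its first entry only where $1-T^2\le C\ep$. Since $1-T^2=((x+y)^2-1)/(4xy)$, this happens on a set of $v$ of measure $O(\ep)$, and there $\partial_xG=O(1)$. Elsewhere $|\partial_xG|\le C\ep y^{n/2-1}$, which is integrable. So the first integral and its derivative are $O(\ep)$.

The set $\{a^2\le xy\psi^2\}$ lies within $O(\bar\psi^2)$ of $v=\pm1$. There $|\partial_va^2|\asymp1$, while $xy\psi^2$ has partial derivatives $O(\bar\psi^2)$. So the set consists of an interval ending at $1$ and, if $x>1$, an interval starting at $-1$. Their lengths, and the $x$-derivatives of their endpoints, are $O(\bar\psi^2)$. On them $G\le Ch(\bar\psi)\le C\bar\psi^{2\nu}$. As $\bar\psi^{2q}\asymp\ep$, we conclude that $|E^\circ|+|(E^\circ)'|\le C\ep$.

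\smallskip\noindent\emph{Step 2: the range $x\ge x_1$.}
Put $\rho=(xy)^{-1/2}$. Now $h(T)<1$ and $\sigma\le\sigma_0$. Since $T=\rho a(v)$ and $\sigma=\rho|v|$, the condition $T>\psi$ is equivalent to $|v|<\omega(\rho)$. Thus $E^\circ(x)=\mathcal E(\log(\eta x),1/x)$, where
\[
\mathcal E(\zeta,\alpha)=\int v\,g\big(v,\zeta+\tfrac12\log(1+\alpha v)\big)\ud v,\qquad
g(v,\zeta)=(a^{2\nu}+e^{n\zeta}a^m)\one_{\{|v|<\omega(\eta e^{-\zeta})\}}.
\]
Write $\omega=\omega(\eta e^{-\zeta})$. By Lemma \ref{lem:profile}(a) and the implicit function theorem, the integrand is supported in an interval $(-v_-,v_+)$ with $v_\pm\asymp\omega$ and $1-v_\pm\asymp1-\omega$. Moreover $\log v_\pm$ and $\log(1-v_\pm)$ have bounded derivatives in $(\zeta,\alpha)$. We have
\[
\mathcal E=\tfrac2q\big(a(v_-)^{2q}-a(v_+)^{2q}\big)+e^{n\zeta}\int_{-v_-}^{v_+}v(1+\alpha v)^{n/2}a^m\ud v .
\]
For $\zeta\le0$ we have $a(\omega)^{2q}\asymp e^{n\zeta}$, so the derivatives of $\mathcal E$ of order at most three are $O(e^{n\zeta})$. For $\zeta\ge0$ we have $e^{n\zeta}\asymp\omega^{-3}$. The substitution $v=\omega v'$ then writes $\mathcal E$ as $\omega^{-1}$ times a function of $(\zeta,\alpha\omega)$ with bounded derivatives. In both cases
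\[
|\partial_\alpha^2\mathcal E|+|\partial_\zeta\partial_\alpha^2\mathcal E|\le C\min\{1,e^{n\zeta}\}.
\]
By parity $\mathcal E(\zeta,0)=0$. Differentiating, with the endpoint terms included, gives
\[
\partial_\alpha\mathcal E(\zeta,0)=\tfrac12\,\partial_\zeta\int v^2g(v,\zeta)\ud v,
\]
and this vanishes by \eqref{omega}. Taylor's formula and $\nu/q<1<n$ now yield
\[
|E^\circ|+x|(E^\circ)'|\le Cx^{-2}\min\{1,(\eta x)^n\}\le Cx^{-2}(\eta x)^{\nu/q}=C\delta x^{-1-1/q}.
\]

\smallskip\noindent\emph{Step 3: proof of \eqref{err1}.}
We show that restoring $U,w,\lambda$ changes $E_0$ by a function $f$ with $[f]=o(1)\,r^{2q}(x/r)^{-2}$. We have $F=(y-x)(xy)^\nu M$, where
\[
M(x,y)=\int_0^1\frac{U'(x+z(y-x))}{\sqrt{U'(x)U'(y)}}\ud z .
\]
The function $M-1$ and its first log-derivatives are $o(1)e^{\tau/2}$. Also, $M$ is symmetric and equals $1$ on the diagonal. So for $\tau\le1$ both $M-1$ and $(x\partial_x+y\partial_y)M$ are $o(1)\tau^2$, and $y\partial_yM=o(1)\tau$.

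In the rescaled variables of Step 1 we have $G\le Cy^\nu$ and $|\partial_xG|\le Cy^{\nu-1}$, and the endpoints of integration are Lipschitz. Since $\nu>1$, the factor $M-1$ contributes $o(1)$ there. In the variables of Step 2, $M-1$ and its log-derivatives with $v$ fixed are $o(1)v^2x^{-2}$. Moreover $\int|v|^3(g+|\partial_\zeta g|)\le C$, where $\partial_\zeta g$ includes point masses at the endpoints. So the contribution there is $o(1)x^{-2}$.

The last term of \eqref{E} equals $\frac2qx^q(r-x)_+^q(1+f_1)$. Here $f_1$ and its log-derivatives in $x$ and $r-x$ are $o(1)(r/(r-x))^{1/2}$. This change is admissible too.

Finally, for $x\ge r/8$ the function $\lambda$ affects \eqref{E} only if $x\le2r$, and only through $y\le y_*:=(2r)^{1+c_\ep}$. Consider this part of the integral, with or without $\lambda$. We have $|F|\le r^qy^\nu L(r)$, and $|\partial_xT^2|+|\partial_rT^2|\le C/y$ where $0<T<1$. The kernel $k_r$ is a $C_\ep$-Lipschitz function of $T^2$, apart from a jump at $T=\bar\psi$. Since $\partial_yD(x,y,\bar\psi)\le-\frac12$, the jump occurs at a value of $y$ that is Lipschitz in $(x,r)$. So this part contributes at most $C_\ep r^{q+1}y_*^\nu L(r)=o(1)r^{2q}$ to $[f]$. This proves \eqref{err1}.

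\smallskip\noindent\emph{Step 4: proof of \eqref{err2}.}
Put $s=x/r\le\frac14$ and $\Lambda=L(x)/L(r)\in[1,\kappa^\gamma]$. In \eqref{E} we now have $y\ge3x$, so $\psi=\bar\psi$ and $\partial_yD\ge\frac13$. For each $t$, the set of $y>r-x$ with $D(x,y,t)<r$ is therefore an interval $(r-x,\,r-x+2xS)$. Here $S$ is a smooth function of $(s,\lambda,t^2)\in[0,\frac14]\times[0,\lambda_1]\times[0,1]$, with $\lambda$ evaluated at the right endpoint. At $s=0$ it equals $1-(1-\lambda)t^2$. Writing $\bar y=1-s+2sz$, we obtain
\begin{equation}\label{H}
\frac{E_0(x,r)}{xw(x)U(r)w(r)}=2\int_0^1\!\!\int_0^{S}(\bar y-s\Lambda)\,\bar y^{\,\nu}\ud z\ud\xi-\frac{2\Lambda}q(1-s)^q+f_2,\qquad[f_2]=o(1).
\end{equation}
Let $H(s,\Lambda)$ be the right side of \eqref{H} without $f_2$, and with $\lambda$ and $t_0^2$ replaced by $(\Lambda-1)/\nu$ and $\xi^{1/\nu}$. These replacements cause an error $O(\ep)$ in $[\,\cdot\,]$. Indeed, $[\lambda-(\Lambda-1)/\nu]\le C\ep$, and comparing distribution functions gives $\int_0^1|t_0^2-\xi^{1/\nu}|\ud\xi\le\ep+\bar\psi^{2q}\le C\ep$.

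The function $H$ is smooth, and $H(s,1)=0$ by Lemma \ref{lem:exact}. Moreover
\[
H(0,\Lambda)=2\Big(1-\Big(1-\frac{\Lambda-1}\nu\Big)\frac\nu q\Big)-\frac{2\Lambda}q=0 .
\]
So $H$ is $s(\Lambda-1)$ times a smooth function. Since $\Lambda-1\le C\log(1/s)/\log(1/r)$ and the log-derivatives of $\Lambda$ are $o(1)$, we get $[H]=o(1)$. This proves \eqref{err2}.
\end{proof}

\section{Amv-harmonic functions that are not Lipschitz}

\subsection{Restoring the mean value property}
Changing the kernel at a pair $x<y$ changes $E$ by opposite amounts at $x$ and $y$, because $F$ is antisymmetric. We use this to move the error outwards, away from the vertex.

\begin{lemma}\label{lem:correct}
There is a locally Lipschitz function $K(x,y,T)$, defined for $x,y\le x_0$ and $T>0$ and symmetric in $x,y$, with the following properties. It vanishes unless $\psi(\tau)<T\le0.95$, it satisfies
\begin{equation}\label{K}
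|K|+T|\partial_TK|+T\omega(T)\big(x|\partial_xK|+y|\partial_yK|\big)\le C\delta\,h(T),
\end{equation}
and, with the convention $K(x,y,0)=0$,
\begin{equation}\label{zero}
E_0(x,r)+\int K(x,y,T(x,y,r))F(x,y)\ud y=0\qquad\text{if }2r^\kappa\le x\le x_0-r.
\end{equation}
\end{lemma}

\begin{proof}
We construct $K=K_1+K_2$ for $x<y$ and extend it by symmetry.

\smallskip\noindent\emph{Step 1: points near the vertex.}
Fix a smooth probability density $b$ supported in $[\frac14,\frac12]$. Fix also a cutoff $\chi(x,r)$ with $[\chi]\le C$, which equals $1$ for $2r^\kappa\le x\le r/8$ and vanishes unless $r^\kappa<x<r/4$. For $x\le r/4$ let
\[
Z(x,r)=\int_{y>x}b(T(x,y,r))F(x,y)\ud y .
\]
Under the substitution $y=r-x+2xz$, $0<z<1$, we have
\[
T^2=\frac{1-z}{1-\lambda}\cdot\frac{y-x+x(1-z)/(1-\lambda)}y.
\]
This function has bounded derivatives in $z$, $\log x$ and $\log r$. It is at least $1$ at $z=0$ and vanishes at $z=1$. Hence $Z\asymp xw(x)U(r)w(r)$ and $[Z]\le CZ$. By \eqref{err2}, the function $A=-\chi E_0/Z$ satisfies $[A]\le C\ep$. Put
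\[
K_1(x,y,T)=A(x,D(x,y,T))\,b(T).
\]
This satisfies \eqref{K}, since $T\asymp1$ on its support and the first derivatives of $\log D$ in $\log x$, $\log y$ and $T$ are bounded there.

Adding $K_1$ to the kernel turns $E_0$ into
\[
(1-\chi)E_0(x,r)+\int_0^{\min\{x,r/4\}}A(y,r)\,b(T(y,x,r))F(x,y)\ud y .
\]
The integral vanishes unless $\frac34r<x<\frac54r$. The derivatives of $b(T)$ in $x$ and $r$ are $O(1/y)$. Also $\int_0^rw(y)y^{-1}\ud y\le Cw(r)$ and $U(r)w(r)^2\asymp r^{2q-1}$. So the integral is $O(\ep r^{2q})$ in $[\,\cdot\,]$.

The new error thus vanishes for $2r^\kappa\le x\le r/8$. Let $E_1$ equal the new error for $x\ge r/8$ and $0$ for $x<r/8$. Then $E_1$ is locally Lipschitz and satisfies \eqref{err1}. In particular
\begin{equation}\label{L1}
\int\big(|E_1|+r|\partial_rE_1|\big)\ud x\le C\delta\,r^{2q+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the remaining points.}
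Let $(\chi_j(r))$ be a smooth partition of unity with bounded overlap and $r|\chi_j'|\le C$. We require $|\log(r/r_j)|\le c_0$ on the support of $\chi_j$, where $c_0$ is a small constant. Fix a smooth probability density $b_1$ supported in $[0.8,0.9]$, and put
\[
s_j(x)=r_j\,\omega(r_j/x),\qquad\pi_j(x,y)=\frac1{s_j(x)}\,b_1\Big(\frac{y-x}{s_j(x)}\Big).
\]
The function $s_j$ is nonincreasing, $s_j\le r_j$ and $|s_j'|\le Cs_j/x$. The kernel $\pi_j$ does not depend on $r$. For $r$ in the support of $\chi_j$, let $f_j(\cdot,r)$ be the function that vanishes on $(0,r/8)$ and solves
\begin{equation}\label{renewal}
f_j(x,r)=-E_1(x,r)+\int f_j(z,r)\pi_j(z,x)\ud z .
\end{equation}
It is obtained by successive substitution, which terminates because the steps are bounded below on $(0,x_0]$.

The integral in \eqref{renewal} involves only $z\in[x-Cs_j(x),x]$, and $s_j(z)\asymp s_j(x)$ for the relevant $z$. A Markov chain with transition density $\pi_j$ visits this interval at most $C$ times, since its steps to the left of $x$ have length at least $0.8s_j(x)$. By \eqref{L1}, the integral of $|f_j|+r|\partial_rf_j|$ over this interval is therefore at most $C\delta r^{2q+1}$. Returning to \eqref{renewal}, we obtain
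\begin{equation}\label{f}
|f_j|+r|\partial_rf_j|+s_j|\partial_xf_j|\le C\delta\,r^{2q+1}/s_j .
\end{equation}
For $x<y$ define
\[
k^{(2)}(x,y,r)=\sum_j\chi_j(r)\frac{f_j(x,r)\pi_j(x,y)}{F(x,y)},\qquad K_2(x,y,T)=k^{(2)}(x,y,D(x,y,T)).
\]
Adding $K_2$ to the kernel changes the error at $x$ by $\sum_j\chi_j\big(f_j(x,r)-\int f_j(z,r)\pi_j(z,x)\ud z\big)=-E_1(x,r)$. This proves \eqref{zero}.

It remains to estimate $K_2$. On the support of the $j$th term we have $x\ge r/8$ and $x<y\le9x$, so $\lambda=0$. Put $v=(y-x)/r$ and $\rho=r/\sqrt{xy}$. If $c_0$ and $\ep$ are small, then
\[
0.79\le v/\omega(\rho)\le0.91 .
\]
Indeed, $\omega(r_j/x)/\omega(\rho)$ is close to $1$. For large $x/r$ this holds because the two arguments have ratio close to $1$. For bounded $x/r$ it holds because both values tend to $1$ as $\ep\to0$.

Consequently $T=\rho a(v)$ satisfies $T>\psi(\tau)$ and $T\asymp r/x$. If $x\ge r$, then $T\le\frac12$. If $r/8\le x\le r$, then $v\ge0.78$, which gives $T^2\le0.87$. Thus $T\le0.95$.

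Since $F\asymp s_jx^{2\nu}$ and $s_j\asymp r\omega(T)$, estimate \eqref{f} and Lemma \ref{lem:profile}(a) give
\[
|k^{(2)}|+r|\partial_rk^{(2)}|+r\omega(T)\big(|\partial_xk^{(2)}|+|\partial_yk^{(2)}|\big)\le C\delta\,(r/x)^{2\nu}\omega(T)^{-3}\le C\delta\,h(T).
\]
Where $\lambda=0$ we have $T\partial_TD\le D$ and $|\partial_xD|,|\partial_yD|\le1$. Hence $K_2$ satisfies \eqref{K}.
\end{proof}

Since $Th'(T)\ge h(T)$, the function $T\mapsto h(T)+K(x,y,T)$ is strictly increasing when $\ep$ is small. Let $\phi_1(x,y,\cdot)$ be its inverse. Our final choice is
\[
t(x,y,\xi)=\max\{\phi_1(x,y,\xi),\psi(\tau)\}.
\]
The support property of $K$ shows that $t\le\phi(1)<1$ and $t-t_0=\phi_1-\phi$. It also shows that the kernel of $t$ is that of $t_0$ plus $K(x,y,T(x,y,r))$. By \eqref{zero},
\begin{equation}\label{final}
E(x,r)=0\qquad\text{if }2r^\kappa\le x\le x_0-r .
\end{equation}

\subsection{The triangle inequality}

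\begin{lemma}\label{lem:metric}
The function $d$ is a metric on $X$, and $t\asymp t_0$.
\end{lemma}

\begin{proof}
Since $|x-y|\le d\le x+y$ on each copy of $Y$, it suffices to consider three points in one copy.

\smallskip\noindent\emph{Step 1: the metric $\Theta_0=2\arcsin t_0$ on $Y$ is $c$-strict, with $c$ independent of $\ep$.}
We treat the two entries of the maximum separately. As $\bar\psi$ is small, the nondecreasing function $\arcsin\psi(\tau)$ satisfies the same kind of bound on its logarithmic derivative as $\psi$. So its $P$th power is subadditive for some fixed $P>1$. It is therefore strict, because $(A^P+B^P)^{1/P}\le A+(2^{1/P}-1)B$ for $0\le B\le A$.

For $\arcsin\phi(\xi)$, put $\alpha_*=\arcsin\phi(1)$, so that $\cos\alpha_*\asymp\sqrt\ep$. Let $0\le\alpha'\le\alpha$ and $\alpha''=(1-c)\alpha'$, and suppose $\alpha+\alpha''\le\alpha_*$. Since $\xi$ satisfies the triangle inequality, it suffices to prove
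\begin{equation}\label{hh}
h(\sin(\alpha+\alpha''))\ge h(\sin\alpha)+h(\sin\alpha').
\end{equation}
Write $D_j=\sin^j(\alpha+\alpha'')-\sin^j\alpha$. We have $\sin^2(\alpha+\alpha'')\ge\sin^2\alpha+\sin^2\alpha''$ and $\sin\alpha''\ge(1-c)\sin\alpha'$. By convexity, and since $\nu>1$, for small $c$ we get
\[
D_{2\nu}\ge(2^\nu-1)\sin^{2\nu}\alpha''\ge(1+c)\sin^{2\nu}\alpha'.
\]
If $\alpha$ is below a small constant $\alpha_0$, then $D_1\ge(1-c)^2\sin\alpha'$. As $m>1$, this gives $D_m\ge(2^m-1)(1-c)^{2m}\sin^m\alpha'\ge\sin^m\alpha'$ for small $c$, and \eqref{hh} follows. If $\alpha\ge\alpha_0$, then $D_{2\nu}\ge c'\alpha'\cos\alpha_*$. Hence $\frac c{1+c}D_{2\nu}\ge\ep\sin^m\alpha'$ for small $\ep$, and \eqref{hh} follows again.

\smallskip\noindent\emph{Step 2: two perturbations of $\Theta_0$.}
Let $\Theta=2\arcsin t$. Then $\Theta-\Theta_0=\Gamma(x,y,\phi(\xi))$, where
\[
\Gamma(x,y,T)=2\arcsin\phi_1(x,y,h(T))-2\arcsin T.
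\]
This function vanishes for $T\ge0.96$. Implicit differentiation, together with \eqref{K} and $T|h''|\le Ch'$, gives
\[
|\Gamma|/T+|\partial_T\Gamma|+\omega(T)\big(x|\partial_x\Gamma|+y|\partial_y\Gamma|\big)\le C\delta .
\]
Replace one point $p$ of a pair by $p'$, and let $\tau',\xi'$ belong to the pair $(p,p')$. By concavity, $\phi(\xi)$ changes by at most $\phi(\xi')$. By \eqref{slack}, $\Theta-\Theta_0$ then changes by at most
\[
C\delta\big(\phi(\xi')+\min\{T,\tau'/\omega(T)\}\big)\le C(\delta/\bar\psi)\,\Theta_0(p,p').
\]
Since $\delta/\bar\psi\asymp\eta^{m/(2q)}$, we may fix $\ep$ so that $C\delta/\bar\psi\le c/4$. By Lemma \ref{lem:perturb}, $\Theta$ is a metric comparable to $\Theta_0$. In particular $t\asymp t_0$.

Next, for small $\theta>0$, define $\tilde t$ by $e(x,y,\tilde t)=e(x,y,t)/(1-\theta)$. From the identity $4xyt^2=e(e+2|x-y|)$ we find
\[
\tilde t^{\,2}=\frac{t^2}{1-\theta}\Big(1+\frac\theta{1-\theta}\cdot\frac{\sqrt{z^2+4}-z}{\sqrt{z^2+4}+z}\Big),\qquad z=\sigma/t.
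\]
So $\tilde t-t$, as a function of $(t,\tau)$, is bounded by $C\theta t$ and is $C\theta$-Lipschitz. Recall that $t\le\phi(1)<1$, and that $\min\{1,\tau'\}\le C_\ep\Theta_0(p,p')$ by \eqref{slack}. Replacing $p$ by $p'$ therefore changes $2\arcsin\tilde t-\Theta$ by at most $C_\ep\theta\,\Theta_0(p,p')$.

Fix $\theta$, depending only on $\ep$, so small that $\tilde t<1$ and $C_\ep\theta\le c/4$. By Lemma \ref{lem:perturb}, $2\arcsin\tilde t$ is a metric on $Y$. Applying \eqref{cone} to the points $(|p|,p)$, we see that $|x-y|+\tilde e$ is a metric on $Y$, where $\tilde e=e(x,y,\tilde t)\in[0,2\min\{x,y\}]$.

\smallskip\noindent\emph{Step 3: the factor $1-\lambda$.}
Define $\tilde\lambda$ by $1-\tilde\lambda=(1-\theta)(1-\lambda)$, so that $d=|x-y|+(1-\tilde\lambda)\tilde e$. We have $\tilde\lambda\ge\theta$. So for small $x_0$ the log-derivatives of $\log\tilde\lambda$ are at most $1$ in absolute value.

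Take points $p_1,p_2,p_3$ with first coordinates $x\le y\le z$. Use subscripts for pairs, and write $e_{ij}=(1-\tilde\lambda_{ij})\tilde e_{ij}$. Then
\[
0\le\tilde\lambda_{13}-\tilde\lambda_{12}\le\tilde\lambda_{13}(1-y/z),\qquad0\le\tilde\lambda_{13}-\tilde\lambda_{23}\le\tilde\lambda_{13}(1-x/y).
\]
The three triangle inequalities for $d$ read
\[
e_{13}\le e_{12}+e_{23},\qquad e_{12}\le e_{13}+e_{23}+2(z-y),\qquad e_{23}\le e_{12}+e_{13}+2(y-x),
\]
and they hold with $\tilde e$ in place of $e$. Multiply those for $\tilde e$ by $1-\tilde\lambda_{13}$, and use $(1-\tilde\lambda_{13})\tilde e_{ij}\le e_{ij}$. The first inequality follows at once. To obtain the second and the third, add respectively
\[
(\tilde\lambda_{13}-\tilde\lambda_{12})\tilde e_{12}\le2\tilde\lambda_{13}(z-y)\qquad\text{and}\qquad(\tilde\lambda_{13}-\tilde\lambda_{23})\tilde e_{23}\le2\tilde\lambda_{13}(y-x).\qedhere
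\]
\end{proof}

\subsection{Proofs of the theorems}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:example}]
From now on constants may depend on $\ep$ and $x_0$. We have $t\asymp t_0$ and $1-\lambda\asymp1$. By Lemma \ref{lem:profile}(a), $\psi(\tau)\asymp\min\{1,\tau\}^{1/\beta}$, and also $\phi(\xi)\asymp\xi^{1/m}$. So on each copy of $Y$
\[
d\asymp x(\tau^{1/\beta}+\xi^{1/m})\quad\text{if }\tau\le1,\qquad d\asymp\max\{x,y\}\quad\text{if }\tau\ge1.
\]
Thus $X$ is homeomorphic to a compact double cone, the balls centred at $o$ are connected, and $u$ is continuous. This gives (1). Moreover, for $|p|=x$,
\[
\mu(B_r(p))\asymp V(x)(r/x)^{\beta+m}\quad\text{if }r\le x,\qquad\mu(B_r(p))\asymp V(\min\{r,x_0\})\quad\text{if }r\ge x.
\]
We have $\beta+m=(2q+1+2m)/3\le Q$. Also $V(r)\asymp r^qL(r)^{-1/2}$ and $q<Q$. Hence \eqref{V} holds.

Property (2) follows from \eqref{E} and \eqref{final}, together with the symmetry between $Y^+$ and $Y^-$. For (3), let $|p|=x\le2r^\kappa$. Then $B_{r-x}(o)\subset B_r(p)\subset B_{r+x}(o)$, and $u$ has integral zero over $B_{r-x}(o)$. Therefore
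\[
|u_{B_r(p)}-u(p)|\le U(r+x)\frac{V(r+x)-V(r-x)}{V(r-x)}+|u(p)|\le Cr^\kappa L(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $q$ with
\[
\max\{2,2^\gamma\}<q<\min\{Q,\tfrac32(Q-1)\}.
\]
This is possible in both cases of the theorem, since the minimum equals $Q$ when $Q\ge3$. Choose $\kappa>2$ with $\kappa^\gamma<q$, and apply Theorem \ref{thm:example}. On $\Omega=B_{x_0/2}(o)$ we obtain
\[
\sup_\Omega|\Delta_ru|\le Cr^{\kappa-2}\log^\gamma(1/r)\to0\qquad\text{as }r\to0.\qedhere
\]
\end{proof}

\begin{remark}
The same argument shows that the exponent $\log_\kappa Q$ in Proposition \ref{prop:upper} is optimal for every $\kappa>1$ and $Q\ge3$. In particular, no polynomial rate of decay of $\|\Delta_ru\|_{L^\infty}$ forces Lipschitz continuity in general doubling spaces.
\end{remark}

\begin{remark}
The iteration in Proposition \ref{prop:upper} uses \eqref{V} only for balls centred at the point $x$. It therefore bounds the modulus of continuity at a point in terms of the volume growth at that point. In our example \eqref{V} holds at $o$ with every exponent greater than $q$, so this pointwise bound is optimal for all $Q>2$. The restriction $Q\ge3$ in Theorem \ref{thm:sharp} comes from the dimension $\beta+m$ of the example away from its vertex.
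\end{remark}

\end{document}
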